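\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\score}{\operatorname{score}}

\title{One Extra Round: A Short Proof of Proportionality\\ in Sequential Decision Making}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fixed electorate makes one decision per round using approval ballots. Chandak, Goel, and Peters proved that Proportional Approval Voting (PAV) and its polynomial-time local search variant satisfy extended justified representation (EJR) in this model. They also proved weaker guarantees for Sequential Phragm\'en, which is online, and for the Method of Equal Shares, which is semi-online. We derive all three theorems, at full strength, from a one-line count of money. The device is an imaginary extra round whose decision is approved by exactly the group under consideration. For PAV, this replaces the case distinctions and estimates of earlier proofs by a comparison between two ways of deleting a round from the same sequence.
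\end{abstract}

\section{Introduction}

Suppose that $n$ voters face $T$ decisions, and that in each round they report which of the available alternatives they find acceptable. If the most popular alternative always wins, a large minority may lose every time. Proportionality axioms forbid this. The axiom EJR says that if a group of at least $\ell n/k$ voters can find a common alternative in $k$ of the rounds, then one of its members must approve at least $\ell$ decisions.

\citet{CGP} showed that PAV meets this requirement, and that a polynomial-time local search for the PAV objective already does. For rules that cannot see future ballots, they established two weaker axioms, PJR and Weak EJR. Each of the three results has its own proof. The longest is the one for PAV, which expands the effect of a swap on several classes of voters and then estimates the resulting double sums.

\paragraph{Our Results}
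We give one short argument for all three results. For exact PAV it runs as follows. Let a group $S$ agree in $k$ rounds, and append to the outcome an extra round that pleases exactly the members of $S$. Deleting any one round from this longer sequence loses some PAV score, and these losses add up to at most $n$. By optimality, deleting the extra round loses no more than deleting any of the $k$ rounds in which $S$ agrees. So it loses at most $n/(k+1)$. But if nobody in $S$ approves $\ell$ real decisions, it loses at least $|S|/\ell$. Hence $|S|<\ell n/k$.

Reading the losses as payments gives a lemma that also covers local search, with the original threshold $n/T^2$, and the other two rules. Only the payments change from rule to rule (Table~\ref{tab:results}). Our proofs use no outside results. The main simplification is for PAV. The other two proofs are shortened forms of familiar budget arguments.

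\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Rule & Axiom & A voter pays \\
\midrule
Sequential Phragm\'en (online) & PJR & her load, rescaled \\
Method of Equal Shares (semi-online) & Weak EJR & what the rule charges her \\
PAV and Local-Search PAV (offline) & EJR & equally for each approved decision \\
\bottomrule
\end{tabular}
\caption{The three theorems of \citet{CGP}, and the payments from which we derive them.}
\label{tab:results}
\end{table}

\section{Related Work}

\paragraph{Perpetual and Temporal Voting}
The model goes back to \citet{Lackner}. The PJR axioms are due to \citet{Bulteau}, and the sequential version of Phragm\'en's rule to \citet{LM}. Several papers go beyond the PAV theorem of \citet{CGP}. \citet{MPS} generalize it to matroid constraints. \citet{Phillips} prove the stronger axiom EJR+ for a local search with a smaller threshold. They use a similar expansion of the swap, and invoke the original theorem for groups that agree unanimously. \citet{Teh} reaches a still stronger axiom by perturbing the objective and analyzing the equality cases. \citet{EOPT} obtain EJR outcomes from a different, two-stage greedy rule.

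\paragraph{Multi-winner Approval Voting}
The exchange argument for PAV, and the fact that the marginal contributions of the winners sum to at most $n$, are due to \citet{Aziz17}. Local search is due to \citet{Aziz18}. The work closest to ours is \citet[Theorem~7.6]{Janson}, who sharpens the quota for committees of size $k$ from $n/k$ to $n/(k+1)$; see also \citet{CE}. \citet{Skowron} uses the corresponding bound $n/(k+1)$ on the marginal gain of an unelected candidate.

We do not claim the idea of enlarging a committee by one candidate before removing one. In the sequential model, however, there is no single candidate to add: the group agrees on a different alternative in each round, each with its own supporters outside the group. Our observation is that one imaginary decision, approved by the group alone, can stand in for all of them.

\paragraph{Prices}
Certifying proportionality by payments from equal budgets is the idea of priceability \citep{PS}, and comparing prices with a group's unspent money also underlies stable priceability \citep{PPSS}. Our proofs for Phragm\'en's rule and Equal Shares follow the accounting of \citet{BFJL}, \citet{PS}, and \citet{CGP}.

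\section{Problem Formulation}

\subsection{Model}

There is a set $N$ of $n\ge1$ voters, and there are rounds $1,\dots,T$. Round $j$ offers a finite non-empty set $C_j$ of alternatives, of which voter $i$ approves a possibly empty subset $A^i_j$. A \emph{decision sequence} $D=(d_1,\dots,d_T)$ picks some $d_j\in C_j$ in every round. The \emph{utility} $U^i_D$ of voter $i$ is the number of rounds $j$ with $d_j\in A^i_j$. A non-empty group $S\subseteq N$ \emph{agrees} in round $j$ if some alternative in $C_j$ is approved by all of its members.

\subsection{Axioms}

Let $k,\ell\ge1$ be integers. Call a group $S$ \emph{$(k,\ell)$-entitled} if it agrees in at least $k$ rounds and $|S|\ge \ell n/k$.

\begin{definition}
A decision sequence $D$ satisfies
\begin{itemize}
\item \emph{PJR} if, for all $k,\ell$ and every $(k,\ell)$-entitled group, at least $\ell$ decisions of $D$ are each approved by some member of the group;
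\item \emph{EJR} if, for all $k,\ell$, every $(k,\ell)$-entitled group has a member $i$ with $U^i_D\ge\ell$;
\item \emph{Weak EJR} if the condition of EJR holds for $k=T$.
\end{itemize}
\end{definition}

A rule satisfies an axiom if all of its possible outputs do. Ties may be broken arbitrarily throughout.

\subsection{Methods}

\paragraph{Sequential Phragm\'en}
Each voter $i$ carries a load $x^i$, initially $0$. In each round, the rule chooses an alternative together with a non-empty set $P$ of voters approving it, so as to minimize
\[
s=\frac{1+\sum_{i\in P}x^i}{|P|}.
\]
It then sets $x^i=s$ for all $i\in P$, which raises the total load by $1$. No load decreases: if some $i\in P$ had $x^i>s$, then $|P|\ge2$, and dropping $i$ from $P$ would lower $s$. If nobody approves anything in a round, the decision is arbitrary and the loads stay as they are.

\paragraph{Method of Equal Shares (MES)}
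Each voter $i$ has a budget $b_i$, initially $1$. An alternative is \emph{$\rho$-affordable} if the sum of $\min(b_i,\rho)$ over its approvers is at least $n/T$. In each round, MES buys an alternative that is $\rho$-affordable for the least $\rho$, and each approver pays $\min(b_i,\rho)$ from her budget. If nothing is affordable, MES stops, and the remaining decisions are arbitrary.

\paragraph{Proportional Approval Voting (PAV)}
Let $H(u)=1+\frac12+\dots+\frac1u$, with $H(0)=0$, and let
\[
\score(D)=\sum_{i\in N}H(U^i_D).
\]
PAV returns a sequence of maximum score. \emph{Local-Search PAV} starts from any sequence, and changes one decision at a time for as long as some such change gains at least $n/T^2$. Scores lie between $0$ and $nH(T)$, so there are at most $T^2H(T)$ changes, and the search takes polynomial time.

\section{Satisfying the Axioms}

In each proof we fix a group $S$ and $k$ rounds in which it agrees, which we call the \emph{agreed rounds}. We then let the voters pay for these rounds and for one imaginary \emph{extra round}. All payments are non-negative.

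\begin{lemma}\label{lem:extra}
Suppose that every voter pays at most $1$ in total, that the extra round collects $q$, and that each of the $k$ agreed rounds collects more than $q-n/k^2$. Then $q<n/k$.
\end{lemma}

\begin{proof}
We have $n>q+k(q-n/k^2)$, which rearranges to $(k+1)\,q<(k+1)\,n/k$.
\end{proof}

\subsection{Online: Sequential Phragm\'en}

\begin{theorem}[\citealp{CGP}]\label{thm:phragmen}
Every output of Sequential Phragm\'en satisfies PJR.
\end{theorem}

\begin{proof}
Suppose that at most $\ell-1$ decisions have an approver in $S$, and put $q=|S|/\ell$. The total load of $S$ never exceeds $\ell-1$. In an agreed round the rule could choose $P=S$, so it attains $s\le\ell/|S|=1/q$. As loads never decrease, no voter receives more than $1/q$ load in all agreed rounds together.

Charge $q$ per unit of load received in the agreed rounds. Then each agreed round collects $q$, and no voter pays more than $1$. The members of $S$ together pay at most $q(\ell-1)=|S|-q$, so they can still pay $q$ for the extra round. Lemma~\ref{lem:extra} gives $|S|/\ell<n/k$, so $S$ is not $(k,\ell)$-entitled.
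\end{proof}

\subsection{Semi-online: Method of Equal Shares}

\begin{theorem}[\citealp{CGP}]\label{thm:mes}
Every output of MES satisfies Weak EJR.
\end{theorem}

\begin{proof}
Suppose that $S$ is $(T,\ell)$-entitled and that each member approves at most $\ell-1$ decisions. As long as all purchases have had $\rho\le1/\ell$, each member still holds at least $1/\ell$. Since $|S|/\ell\ge n/T$, the group's common alternative in the next round is then $1/\ell$-affordable, so that round is also bought with $\rho\le1/\ell$.

By induction, all $T$ rounds are bought, each collecting at least $n/T$, and $S$ still holds enough to pay $q=n/T$ for the extra round. This contradicts Lemma~\ref{lem:extra} with $k=T$.
\end{proof}

\subsection{Offline: Proportional Approval Voting}

We now come to the main theorem.

\begin{theorem}[\citealp{CGP}]\label{thm:pav}
Every output of PAV or of Local-Search PAV satisfies EJR.
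\end{theorem}

\begin{proof}
Let $D$ be an output of either rule. Form $D^+$ by appending an extra round whose decision is approved by exactly the members of $S$. Each voter splits one unit of money equally among the rounds of $D^+$ whose decision she approves, if there are any. Let $p_j$ be the amount collected by round $j$, and $q$ the amount collected by the extra round. Since $H(u)-H(u-1)=1/u$, \emph{deleting a round from $D^+$ lowers the score by exactly the amount that the round collects.}

Deleting the extra round leaves $D$. Deleting an agreed round $j$ leaves every voter at most as well off as in the sequence $D_j$ obtained from $D$ by replacing $d_j$ with a common alternative of $S$. Therefore
\begin{equation}\label{eq:swap}
q-p_j\;\le\;\score(D_j)-\score(D)\;<\;n/T^2\;\le\;n/k^2,
\end{equation}
and Lemma~\ref{lem:extra} gives
\begin{equation}\label{eq:harmonic}
q=\sum_{i\in S}\frac{1}{U^i_D+1}<\frac nk .
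\end{equation}
If every member of $S$ has $U^i_D\le\ell-1$, then $|S|/\ell\le q<n/k$, so $S$ is not $(k,\ell)$-entitled.
\end{proof}

The proof never has to separate the voters who gain from a swap from those who lose, or to count the agreed rounds in which a member of $S$ is dissatisfied. Nor is there a tie case. The margin needed for the local search threshold is supplied by the money spent on the extra round.

\section{Stronger Guarantees and Their Limit}

The same payments yield the quota $n/(k+1)$ and a bound on average utility. Guarantees of this kind are known \citep{Janson,MPS}. We record them because they require no further idea.

\begin{corollary}\label{cor:droop}
Let $S$ agree in $k\ge1$ rounds.
\begin{enumerate}
\item[(a)] The average utility in $S$ is greater than $k|S|/n-1$ under Local-Search PAV, and at least $(k+1)|S|/n-1$ under PAV.
\item[(b)] If $|S|>\ell n/(k+1)$, then under PAV some member of $S$ has utility at least $\ell$, and under Sequential Phragm\'en at least $\ell$ decisions have an approver in $S$.
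\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\bar u$ be the average utility in $S$. By convexity, the sum $q$ in \eqref{eq:harmonic} is at least $|S|/(\bar u+1)$, which gives the first claim. For PAV, the score difference in \eqref{eq:swap} is at most $0$. So every agreed round collects at least $q$, and $(k+1)q\le n$. This gives the second claim.

(b) For PAV, part (a) gives $\bar u>\ell-1$. If the claim failed for Sequential Phragm\'en, the proof of Theorem~\ref{thm:phragmen} would let the voters pay $|S|/\ell$ for each of $k+1$ rounds, which is more than $n$ in total.
\end{proof}

The usual example with $k+1$ disjoint factions shows that the count is tight.

\begin{proposition}
For every $k\ge1$, there is an instance in which every decision sequence gives utility $0$ to a group of size $n/(k+1)$ that agrees in $k$ rounds.
\end{proposition}

\begin{proof}
Take $T=k$ and $n=k+1$, and give each voter a private alternative in each round as her only approval. Some voter wins no round, and she alone forms the required group.
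\end{proof}

If $k+1\ge1/\varepsilon$, this group has size at least $(1-\varepsilon)n/k$. So the example also recovers the result of \citet[Section~5]{CGP} that PJR becomes unsatisfiable when its size requirement is relaxed to $(\ell-\varepsilon)n/k$.

\section{Discussion and Future Work}

\paragraph{Extensions}
Beyond the form of the score, the proof of Theorem~\ref{thm:pav} uses only that $k$ of the chosen decisions can each be exchanged for something that all of $S$ approves. It therefore applies unchanged to a committee of size $k$ and a group that approves a common unelected candidate. There it gives the known fact that PAV satisfies multi-winner EJR+ \citep{BP}.

\paragraph{Open Problems}
\citet{CGP} ask whether an online rule can satisfy Weak EJR. Our argument does not settle this, because the payments for MES depend on the horizon and those for PAV depend on the final utilities. It would also be interesting to know whether imaginary rounds can simplify the proofs of \citet{Phillips} and \citet{Teh}, where the voters who agree may change from round to round.

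\end{document}
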